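\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title[Absolute continuity in rational dynamics]{Absolute continuity with respect to conformal measures in rational dynamics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Crit{\mathrm{Crit}}
\newcommand\HD{\mathrm{HD}}
\newcommand\R{\mathbb{R}}
\newcommand\cbar{{\overline{\mathbb{C}}}}
\newcommand\omu{{\overline{\mu}}}
\newcommand\J{\mathcal{J}}
\newcommand\scrM{\mathcal{M}}
\newcommand\scrP{\mathcal{P}}
\newcommand\scrB{\mathcal{B}}
\newcommand\rmk{\medskip\noindent\emph{Remark: }}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Fact}[thm]{Fact}

\begin{document}

\begin{abstract}
A short proof is given of a theorem of Dobbs, extending work of Ledrappier. It characterises, by entropy, dimension, density and inducing, the ergodic measures with positive Lyapunov exponent which are absolutely continuous with respect to a conformal measure of a rational map. The two measures are compared directly on round balls. A maximal inequality and the recurrence of Birkhoff sums with zero mean take the place of unstable partitions and their conditional measures.
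\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Given a rational map $f$ and a conformal measure $m$, we ask which ergodic invariant probability measures $\mu$ with positive Lyapunov exponent are absolutely continuous with respect to $m$. Ledrappier answered with an entropy formula, for interval maps in \cite{Led81} and for rational maps in \cite{Led84}. Dobbs \cite{Dob12} extended the answer to conformal measures with Jacobian $e^\phi|Df|^t$. He also showed that the density is then bounded below and that $\mu$ comes from an induced Markov map with integrable return time. One consequence is that, for $t\geq0$, the potential $-t\log|Df|$ has at most one equilibrium state with positive exponent. We give a new proof of his result, Theorem~\ref{thm:main} below.

The proofs in \cite{Led81, Dob12}, and that of the later interval version \cite{Dob15}, pass through a measurable partition of the natural extension into pieces of unstable manifolds. One shows that the partition carries all the entropy, writes down a candidate for its conditional measures, and identifies the candidate using concavity of the logarithm. In \cite{Dob12} this rests on the construction of a \emph{regularly returning cylinder} and of a finite generator adapted to it. Under further hypotheses, uniqueness of equilibrium states can be reached by inducing instead \cite[Appendix~B]{PRL}. Induced Markov maps for general expanding measures were built by Pinheiro \cite{Pin}.

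Our route from the entropy formula to absolute continuity needs no Markov structure, and the only conditional measures in it live on the finite sets $f^{-1}(z)$. Let $e^\psi$ be the Jacobian of $m$, and let $p(x)$ be the $\mu$-probability of $x$ given $f(x)$. For typical $x$ and a sequence of times $n$ of positive density, we show that a ball $B$ about $x$ of radius comparable to $|Df^n(x)|^{-1}$ satisfies
$$
\frac{\mu(B)}{m(B)}\leq C\exp\sum_{j=0}^{n-1}(\psi+\log p)(f^j(x)).
$$
The denominator is handled by bounded distortion. No distortion estimate is available for $p$, which is merely measurable, but none is needed: distinct pullbacks of a ball are disjoint, and this makes the relevant ratio a supermartingale (Lemma~\ref{lem:max}). The entropy formula says exactly that $\psi+\log p$ has mean zero. Its Birkhoff sums therefore cannot drift to $+\infty$, so $\mu$ has finite derivative with respect to $m$. The rest of the theorem comes from one further estimate, Lemma~\ref{lem:spread}, which yields both the lower bound on the density and the integrability of the return time.

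Several ingredients are old, and we reprove them in the form we need. Proposition~\ref{prop:branches} is Ledrappier's unstable manifold theorem \cite{Led84}, with a proof in the spirit of \cite{Dob12}. The partition in Section~\ref{sec:entropy} is Ma\~n\'e's device \cite{Man81}. For the formulae $h_\mu=-\int\log p\,d\mu$ and $\HD(\mu)=h_\mu/\chi_\mu$ see \cite{Led84, Man88} and \cite[Chapter~11]{PU}. Lemma~\ref{lem:rec} is a form of the recurrence theorem of Kesten and Atkinson \cite{Kes, Atk}, and the principle that singularity should force a strict entropy inequality goes back to Bowen \cite{Bow}. In Section~\ref{sec:markov}, the idea of selecting backward orbits whose pullbacks avoid the boundary of a ball is from \cite{Dob12}, the choice of a typical radius is from \cite{Led81}, and the count is the last-visit decomposition of renewal theory. What we believe to be new is the use of Lemmas~\ref{lem:max} and~\ref{lem:spread} to connect these ingredients.

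\subsection{Definitions and main result}
Throughout, $f:\cbar\to\cbar$ is a rational map of degree at least two, with Julia set $\J$ and critical set $\Crit$. The distance $\sigma$, balls, diameters $|\cdot|$ and derivatives $|Df|$ are spherical, and all sets are Borel. Fix $t\in\R$ and a function $\phi:\cbar\to\R$ which is H\"older with exponent $\alpha\in(0,1]$. Put
$$
\psi:=\phi+t\log|Df|,\qquad S_nu:=\sum_{j=0}^{n-1}u\circ f^j .
$$
We write $\scrM^+(f)$ for the set of ergodic invariant probability measures $\mu$ whose Lyapunov exponent $\chi_\mu:=\int\log|Df|\,d\mu$ is positive. The entropy of $\mu$ is $h_\mu$, and $\HD(\mu)$ is the infimum of the Hausdorff dimensions of sets of full measure. The next two definitions are those of \cite{Dob12}.

\begin{dfn}
A probability measure $m$ on $\J$ is \emph{$(\phi,t)$-conformal} if
$$
m(f(E))=\int_E e^\phi|Df|^t\,dm
$$
whenever $f$ is injective on $E$. When $t<0$, this is asked only of sets $E$ avoiding $\Crit$, and $m(\Crit)=0$ is required. Such a measure is \emph{exceptional} if its support is not $\J$. It is \emph{non-exceptional} if none of its normalised restrictions is an exceptional conformal measure.
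\end{dfn}

In particular, non-exceptional measures have support $\J$. Recall that $\J$ has no isolated points and that $f$ is \emph{eventually onto}: every open set meeting $\J$ has an iterate containing $\J$ \cite{Mil}. If $t\geq0$, the Jacobian is bounded by some $\Lambda$, so
\begin{equation}\label{eqn:bounded}
m(f(E))\leq\Lambda\, m(E)\quad\text{for every set } E.
\end{equation}
Hence for $t\geq0$ every conformal measure is non-exceptional.

\begin{dfn}\label{dfn:markov}
Let $U,V$ be open topological discs with $\overline U\subset V$ and $m(U)>0$. Suppose we have countably many sets $U_i\subset V_i\subset U$ and integers $n_i\geq1$ such that:
\begin{itemize}
\item the $U_i$ are pairwise disjoint and cover $U$ up to an $m$-null set;
\item $f^{n_i}:V_i\to V$ is a diffeomorphism with $|Df^{n_i}|>2$, and $f^{n_i}(U_i)=U$;
\item for some $C,\delta>0$, all $i$ and all $j\leq n_i$, one has $|Df^j|>Ce^{\delta j}$ on $f^{n_i-j}(U_i)$.
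\end{itemize}
The map $G$ equal to $f^{n_i}$ on $U_i$ is an \emph{expanding induced Markov map for $(f,m)$}. It has \emph{integrable return time} if $\sum_i n_im(U_i)<\infty$. It \emph{generates} $\mu$ if $\mu$ is the normalisation of
\begin{equation}\label{eqn:tower}
\sum_i\sum_{j=0}^{n_i-1}f^j_*(\nu|_{U_i}),
\end{equation}
where $\nu$ is the unique $G$-invariant probability measure with $\nu\ll m$.
\end{dfn}

We shall verify the existence and uniqueness of $\nu$ for the map we construct.

\begin{thm}[Dobbs \cite{Dob12}]\label{thm:main}
Let $m$ be a non-exceptional $(\phi,t)$-conformal measure for $f$ and let $\mu\in\scrM^+(f)$. The following are equivalent:
\begin{enumerate}[$1^\circ$.]
\item $\mu\ll m$;
\item on some open set $U$ of positive measure, $\mu=\rho m$ with $\rho\geq\varepsilon$ for a constant $\varepsilon>0$, and one can take $U=\cbar$ if $t\geq0$;
\item $h_\mu=t\chi_\mu+\int\phi\,d\mu$;
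\item $\HD(\mu)=t+\chi_\mu^{-1}\int\phi\,d\mu$;
\item $\mu$ is generated by an expanding induced Markov map for $(f,m)$ with integrable return time.
\end{enumerate}
When they hold, $m$ is ergodic and is the only non-exceptional $(\phi,t)$-conformal measure, and no other measure in $\scrM^+(f)$ satisfies any of the conditions.
\end{thm}

\begin{proof}
Proposition~\ref{prop:dim} gives $3^\circ\Leftrightarrow4^\circ$. Proposition~\ref{prop:ac} gives $2^\circ\Rightarrow3^\circ\Rightarrow1^\circ$, since under $2^\circ$ the measures are not mutually singular. Propositions~\ref{prop:density} and~\ref{prop:markov} give $1^\circ\Rightarrow2^\circ$ and $1^\circ\Rightarrow5^\circ$. For $5^\circ\Rightarrow1^\circ$, note that in \eqref{eqn:tower} each $f^j$ is a diffeomorphism on $U_i$, so by conformality each term is absolutely continuous.

Suppose the conditions hold. By Proposition~\ref{prop:density}, $m$ is equivalent to $\mu$, hence ergodic. Any $\mu'\in\scrM^+(f)$ satisfying one of the conditions has $\mu'\ll m\ll\mu$, so $\mu'=\mu$ by ergodicity. Finally, let $m'$ be a non-exceptional $(\phi,t)$-conformal measure. As $3^\circ$ does not mention $m$, the measure $m'$ is also equivalent to $\mu$. Put $w:=dm'/dm$. If $f$ is injective on a set $E$ avoiding $\Crit$, then
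$$
\int_E(w\circ f)\,e^\psi\,dm=m'(f(E))=\int_Ew\,e^\psi\,dm.
$$
Thus $w\circ f=w$ almost everywhere, so $w$ is constant and $m'=m$.
\end{proof}

\subsection{Standard tools}
Apart from the natural extension and Birkhoff's theorem, we use the following textbook results.

\begin{Fact}[Besicovitch; {\cite[Chapter~2]{Mat}}]\label{fact:bes}
Let $\mu,m$ be probability measures on $\cbar$. For $\mu$-almost every $x$, the limit $\Delta(x):=\lim_{s\to0}\mu(B(x,s))/m(B(x,s))$ exists in $(0,\infty]$. The part of $\mu$ which is absolutely continuous with respect to $m$ is its restriction to $\{\Delta<\infty\}$.
\end{Fact}

\begin{Fact}[\cite{You}]\label{fact:dim}
If $\log\mu(B(x,s))/\log s$ tends to a constant $a$ as $s\to0$, for $\mu$-almost every $x$, then $\HD(\mu)=a$.
\end{Fact}

\begin{Fact}[Kolmogorov--Sinai, Shannon--McMillan--Breiman; {\cite[Chapter~2]{PU}}]\label{fact:ent}
Let $\mu$ be an ergodic invariant probability measure and $\scrP$ a countable partition of finite entropy. Let $\scrP_n(x)$ be the element of $\bigvee_{j<n}f^{-j}\scrP$ containing $x$, and suppose $|\scrP_n(x)|\to0$ almost everywhere. Then $h_\mu=H(\scrP\,|\,f^{-1}\scrB)<\infty$, where $\scrB$ is the Borel $\sigma$-algebra, and $-\frac1n\log\mu(\scrP_n(x))\to h_\mu$ almost everywhere.
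\end{Fact}

\begin{Fact}[Maximal inequality; {\cite[Chapter~II]{Nev}}]\label{fact:max}
For a non-negative supermartingale $(M_n)_{n\geq0}$ with $M_0\leq1$, the probability that $\sup_nM_n>a$ is at most $1/a$.
\end{Fact}

\section{Unstable manifold}
From now on $m$ and $\mu$ are as in Theorem~\ref{thm:main}, and we write $\chi$ and $h$ for $\chi_\mu$ and $h_\mu$. Since $|Df|$ is bounded and $\chi>0$, the functions $\log|Df|$ and $\psi$ are $\mu$-integrable. Almost every $x$ has $|Df^n(x)|\to\infty$, and so lies in $\J$.

Let $(Y,F,\omu)$ be the natural extension. Thus $Y$ consists of the backward orbits $y=(y_0,y_1,\ldots)$, with $f(y_{n+1})=y_n$, and $F(y)=(f(y_0),y_0,y_1,\ldots)$. The measure $\omu$ is invariant and ergodic for $F$ and $F^{-1}$, and each coordinate $y_n$ has law $\mu$.

A \emph{branch of $f^{-n}$} on a ball $B$ is a holomorphic map $g:B\to\cbar$ with $f^n\circ g=\mathrm{id}$. Two branches of $f^{-n}$ on $B$ are equal as soon as their images meet, so there are finitely many. By conformality,
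\begin{equation}\label{eqn:jac}
m(g(E))=\int_Ee^{-S_n\psi\circ g}\,dm\qquad(E\subset B).
\end{equation}
In particular, if $m(B)>0$ and the oscillation of $S_n\psi\circ g$ on $B$ is at most $K$, then
\begin{equation}\label{eqn:ratio}
e^{-K}\frac{m(E)}{m(B)}\leq\frac{m(g(E))}{m(g(B))}\leq e^{K}\frac{m(E)}{m(B)}.
\end{equation}

\begin{lem}\label{lem:local}
For each $\eta>0$ there is a $c>0$ such that, for $x\notin\Crit$ and $z,z'\in B(x,c|Df(x)|)$,
$$
\sigma(f(z),f(z'))\geq e^{-\eta}|Df(x)|\,\sigma(z,z').
$$
If $0<s\leq c|Df(x)|$, a branch of $f^{-1}$ with Lipschitz constant $e^\eta/|Df(x)|$ maps $B(f(x),e^{-\eta}|Df(x)|s)$ into $B(x,s)$, sending $f(x)$ to $x$.
\end{lem}

\begin{proof}
Rotate source and target so that $x=f(x)=0$. Then $f''$ is bounded on a disc about $0$, with radius and bound independent of $x$. Hence $|f'-f'(0)|=O(c)|f'(0)|$ on $B(x,c|Df(x)|)$. Integrating along segments gives the inequality for small $c$, since passing from Euclidean to spherical distances costs a factor $1+O(c)$. The second claim follows because $f$ is open, is injective on $B(x,s)$, and sends $\partial B(x,s)$ to distance at least $e^{-\eta}|Df(x)|s$ from $f(x)$.
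\end{proof}

\begin{prop}\label{prop:branches}
There are a set $A\subset Y$, a point $x_0\in\J$ and constants $K,\lambda>0$ and $r_0\in(0,1/2)$ with the following properties. Put $B_r:=B(x_0,r)$ and $A_r:=\{y\in A:y_0\in B_r\}$.
\begin{enumerate}[(a)]
\item $\omu(A_r)>0$ for all $r>0$. If $\mu$ has no atoms, $x_0$ is not periodic.
\item For $y\in A_{r_0}$ and $n\geq0$ there is a branch $g=g_{y,n}$ of $f^{-n}$ on $B_{r_0}$ with $g(y_0)=y_n$. For all $z,z'\in B_{r_0}$ it satisfies
\begin{gather*}
|Dg(z)|\leq Ke^{-\lambda n},\qquad |Dg(z)|\leq2|Dg(z')|,\\
|S_n\psi(g(z))-S_n\psi(g(z'))|\leq K\sigma(z,z')^\alpha\leq K.
\end{gather*}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda:=\chi/4$, and take $c$ from Lemma~\ref{lem:local} with $\eta=\lambda$. Almost surely $\frac1n\log|Df^n(y_n)|\to\chi$, and hence $\frac1n\log|Df(y_n)|\to0$. So for some $L>1$ the set $A$ of $y$ with
$$
|Df^n(y_n)|\geq L^{-1}e^{3\lambda n}\quad\text{and}\quad|Df(y_n)|\geq L^{-1}e^{-\lambda n}\quad\text{for all }n\geq1
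$$
has positive measure. For $y\in A$, put $s_0:=c/L^2$ and $s_n:=s_0e^{\lambda n}/|Df^n(y_n)|$. For $n\geq1$,
$$
s_n\leq c|Df(y_n)|\quad\text{and}\quad s_{n-1}=e^{-\lambda}|Df(y_n)|s_n.
$$
Composing the branches from Lemma~\ref{lem:local} gives $g_{y,n}:B(y_0,s_0)\to B(y_n,s_n)$, with Lipschitz constant $s_n/s_0\leq Le^{-2\lambda n}$.

By the same lemma, $|Df|\geq L^{-1}e^{-\lambda(n+1)}$ on $B(y_n,s_n)$. As $|Df|$ is Lipschitz on $\cbar$, the function $\log|Df|\circ g_{y,n}$ has Lipschitz constant $O(e^{-\lambda n})$. Also, $\phi\circ g_{y,n}$ has H\"older constant $O(e^{-2\alpha\lambda n})$. Both bounds are uniform in $y\in A$ and summable in $n$. Since $S_nu\circ g_{y,n}=\sum_{j=1}^nu\circ g_{y,j}$ for any function $u$, it follows that the functions $\log|Dg_{y,n}|$ are uniformly Lipschitz and the functions $S_n\psi\circ g_{y,n}$ are uniformly H\"older.

Choose $x_0\in\J$ in the support of the law of $y_0$ under $\omu|_A$. If $\mu$ has no atoms, we can avoid the countably many periodic points. Any small enough $r_0<s_0/2$ and large enough $K$ will now do.
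\end{proof}

These objects are fixed for the rest of the paper. Note that $f^j\circ g_{y,n}=g_{y,n-j}$ for $j\leq n$, and that $m(B_r)>0$ for all $r>0$.

\section{Entropy}\label{sec:entropy}
Disintegrate $\mu$ over the finite fibres of $f$, and let $p(x)$ be the conditional mass of $x$ in its fibre $f^{-1}(f(x))$. Then $0<p\leq1$ almost everywhere. By stationarity, given $y_0,\ldots,y_n$, the next coordinate $y_{n+1}$ equals $x\in f^{-1}(y_n)$ with probability $p(x)$.

\begin{prop}\label{prop:entropy}
We have $-\int\log p\,d\mu=h<\infty$. For $\mu$-almost every $x$,
$$
\limsup_{s\to0}\frac{\log\mu(B(x,s))}{\log s}\leq\frac h\chi.
$$
\end{prop}

\begin{proof}
Let $0<\eta<\chi/2$ and take $c$ from Lemma~\ref{lem:local}. Let $b:=\max|Df|$. For $k\geq0$, cut the set $Z_k:=\{be^{-k-1}<|Df|\leq be^{-k}\}$ into $O(e^{2k})$ pieces of diameter less than $cbe^{-k-1}$. The pieces form a partition $\scrP$ of $\cbar\setminus\Crit$. Give each piece $P\subset Z_k$ the weight $q_P:=e^{-3k}$. These weights are summable, so
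$$
H(\scrP)\leq\sum_k3k\,\mu(Z_k)+\log\sum_Pq_P<\infty,
$$
by Jensen's inequality and the integrability of $\log|Df|$.

The piece containing $x$ lies in $B(x,c|Df(x)|)$. Applying Lemma~\ref{lem:local} $n$ times, every $x'\in\scrP_n(x)$ satisfies
$$
|\cbar|\geq\sigma(f^n(x),f^n(x'))\geq e^{-\eta n}|Df^n(x)|\,\sigma(x,x').
$$
So $\scrP_n(x)\subset B(x,e^{-n(\chi-2\eta)})$ for almost every $x$ and all large $n$, and Fact~\ref{fact:ent} applies. As $f$ is injective on each piece, $H(\scrP\,|\,f^{-1}\scrB)=-\int\log p\,d\mu$, which proves the first claim. Since $\mu(\scrP_n(x))=e^{-nh+o(n)}$, the upper limit is at most $h/(\chi-2\eta)$. Let $\eta\to0$.
\end{proof}

The following lemma is our substitute for a distortion bound on $p$.

\begin{lem}\label{lem:max}
For $\omu$-almost every $y\in A_{r_0}$,
$$
\sup_{n\geq0}\frac{\mu(g_{y,n}(B_{r_0}))}{p(y_1)\cdots p(y_n)}<\infty.
$$
\end{lem}

\begin{proof}
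For $x\in\cbar$, let $W_n(x):=g(B_{r_0})$ if $x$ lies in the image of a branch $g$ of $f^{-n}$ on $B_{r_0}$, and let $W_n(x):=\emptyset$ otherwise. As $x$ ranges over $f^{-1}(z)$, the sets $W_{n+1}(x)$ are pairwise disjoint, because $f$ is injective on each of them. They lie in $f^{-1}(W_n(z))$, so invariance of $\mu$ gives
$$
\sum_{f(x)=z}\mu(W_{n+1}(x))\leq\mu(W_n(z)).
$$
Define $M_n(y):=\mu(W_n(y_n))/(p(y_1)\cdots p(y_n))$ on $Y$. Then $M_0\leq1$ and
$$
\mathbb{E}(M_{n+1}\,|\,y_0,\ldots,y_n)=\sum_{f(x)=y_n,\ p(x)>0}p(x)\,\frac{\mu(W_{n+1}(x))}{p(y_1)\cdots p(y_n)\,p(x)}\leq M_n.
$$
Apply Fact~\ref{fact:max}.
\end{proof}

\section{Dimensions of measures}
We now pass from pullbacks to round balls.

\begin{lem}\label{lem:balls}
There are a set $A^*\subset Y$ of positive measure and a constant $C$ such that, whenever $n\geq0$ and $F^ny\in A^*$, the point $x:=y_0$ and the radius $s:=r_0/(4|Df^n(x)|)$ satisfy
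$$
\mu(B(x,s))\leq Ce^{S_n\log p(x)},\qquad C^{-1}e^{-S_n\psi(x)}\leq m(B(x,s))\leq Ce^{-S_n\psi(x)}.
$$
\end{lem}

\begin{proof}
Let $A^*$ be a subset of $A_{r_0/20}$ of positive measure on which the supremum in Lemma~\ref{lem:max} is bounded. Put $g:=g_{F^ny,n}$, so that $g(f^n(x))=x$. Since $f^n(x)\in B_{r_0/20}$, we have
$$
B_{r_0/20}\subset B(f^n(x),r_0/10)\quad\text{and}\quad B(f^n(x),r_0/2)\subset B_{r_0}.
$$
On $B_{r_0}$, the derivative $|Dg|$ is within a factor $2$ of $|Df^n(x)|^{-1}$. Therefore
$$
g(B_{r_0/20})\subset B(x,s)\subset g(B_{r_0}).
$$
The bounds for $m$ follow from \eqref{eqn:jac} and Proposition~\ref{prop:branches}. The bound for $\mu$ follows from the choice of $A^*$, as coordinates $1,\ldots,n$ of $F^ny$ are $f^{n-1}(x),\ldots,x$.
\end{proof}

\begin{prop}\label{prop:dim}
For $\mu$-almost every $x$,
$$
\lim_{s\to0}\frac{\log\mu(B(x,s))}{\log s}=\frac h\chi\quad\text{and}\quad\lim_{s\to0}\frac{\log m(B(x,s))}{\log s}=\frac{\int\psi\,d\mu}\chi.
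$$
In particular, $\HD(\mu)=h/\chi$.
\end{prop}

\begin{proof}
Take a typical $y$ and put $x:=y_0$. Let $n_1<n_2<\cdots$ be the times at which $F^ny\in A^*$, and let $s_j$ be the corresponding radii. By Birkhoff's theorem, $n_j/j\to1/\omu(A^*)$ and $(\log s_j)/n_j\to-\chi$. Hence $s_j\to0$ and $\log s_{j+1}/\log s_j\to1$, so upper and lower limits may be computed along $(s_j)$. Moreover $\frac1nS_n\psi(x)\to\int\psi\,d\mu$ and $\frac1nS_n\log p(x)\to-h$. Lemma~\ref{lem:balls} now gives the limit for $m$, and shows that the lower limit for $\mu$ is at least $h/\chi$. Proposition~\ref{prop:entropy} and Fact~\ref{fact:dim} complete the proof.
\end{proof}

\section{Absolute continuity}
In the next lemma, Birkhoff sums are taken with respect to $F$.

\begin{lem}\label{lem:rec}
Let $u\in L^1(\omu)$ have mean zero and let $\omu(A^*)>0$. For almost every $y$, the sums $S_nu(y)$ are bounded above along an infinite sequence of times $n$ with $F^ny\in A^*$.
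\end{lem}

\begin{proof}
The set of $y$ for which $S_nu(y)\to+\infty$ along the visits to $A^*$ is invariant. If the lemma fails, this set has full measure, and so
$$
v(y):=\inf\{S_nu(y):n\geq0,\ F^ny\in A^*\}
$$
is finite almost everywhere. From $S_{n+1}u=u+S_nu\circ F$ we get $w:=u+v\circ F-v\geq0$. Almost every orbit visits infinitely often a subset of $A^*$ on which $v$ is bounded. Along those visits, $S_nw-S_nu=v\circ F^n-v$ is bounded. Birkhoff's theorem, which applies to $w$ as $w\geq0$, gives $\int w\,d\omu=\int u\,d\omu=0$. So $w=0$ almost everywhere, and $S_nu$ is bounded along the same visits, a contradiction.
\end{proof}

\begin{prop}\label{prop:ac}
If $\mu$ and $m$ are not mutually singular, then $h=\int\psi\,d\mu$. If $h=\int\psi\,d\mu$, then $\mu\ll m$.
\end{prop}

\begin{proof}
Let $\Delta$ be as in Fact~\ref{fact:bes}. If the measures are not mutually singular, then $0<\Delta<\infty$ on a set of positive $\mu$-measure. On this set the two limits in Proposition~\ref{prop:dim} agree, so $h=\int\psi\,d\mu$.

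Now suppose $h=\int\psi\,d\mu$. By Proposition~\ref{prop:entropy}, $u(y):=\psi(y_0)+\log p(y_0)$ is integrable with mean zero. Whenever $F^ny\in A^*$, Lemma~\ref{lem:balls} gives
$$
\frac{\mu(B(y_0,s))}{m(B(y_0,s))}\leq C^2e^{S_nu(y)},\qquad s=\frac{r_0}{4|Df^n(y_0)|}.
$$
By Lemma~\ref{lem:rec}, for almost every $y$ this ratio is bounded along a sequence of radii tending to zero. Thus $\Delta<\infty$ $\mu$-almost everywhere, and $\mu\ll m$.
\end{proof}

\section{The density and the induced map}\label{sec:markov}
In this section we assume $\mu=\rho m$ for some $\rho\in L^1(m)$.

\begin{lem}\label{lem:spread}
Let $0<s\leq r_0$ and $U:=B_s$, and let $A'\subset A_s$ have positive measure. Put $X_n:=\bigcup_{y\in A'}g_{y,n}(U)$ and $\kappa:=e^{-K}\omu(A')$. For every $E\subset U$,
$$
\liminf_{n\to\infty}\mu(X_n\cap f^{-n}(E))\geq\kappa\,m(E).
$$
\end{lem}

\begin{proof}
Given $\eta>0$, take a continuous $\tilde\rho\geq0$ within $\eta$ of $\rho$ in $L^1(m)$, and put $\tilde\mu:=\tilde\rho m$. Let $n$ be so large that $\tilde\rho$ oscillates by less than $\eta$ on $g(U)$ for each $g=g_{y,n}$, $y\in A'$. With $\theta:=e^{-K}m(E)\leq1$, inequality \eqref{eqn:ratio} gives $m(g(E))\geq\theta\,m(g(U))$. Hence
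$$
\tilde\mu(g(E))\geq\theta\,\tilde\mu(g(U))-\eta\,m(g(U)).
$$
Sum over the distinct branches $g$, whose images are disjoint, and replace $\tilde\mu$ by $\mu$:
$$
\mu(X_n\cap f^{-n}(E))\geq\theta\,\mu(X_n)-3\eta.
$$
Finally, $\mu(X_n)\geq\omu(A')$, because $y_n\in X_n$ for all $y\in A'$.
\end{proof}

\begin{prop}\label{prop:density}
The density $\rho$ is bounded away from zero $m$-almost everywhere on $B_{r_0}$, and on $\cbar$ if $t\geq0$. The measure $\mu$ has no atoms and is equivalent to $m$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $U=B_{r_0}$ and $A'=A_{r_0}$. Since $\mu(E)=\mu(f^{-n}(E))$, we get $\mu\geq\kappa m$ on $U$. In particular $\mu$ has infinite support, so by ergodicity it has no atoms. Choose $N$ with $f^N(U)\supset\J$.

If $t\geq0$, then by \eqref{eqn:bounded} every $Z\subset\J$ satisfies
$$
m(Z)\leq\Lambda^Nm(U\cap f^{-N}(Z))\leq\Lambda^N\kappa^{-1}\mu(Z).
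$$
So $\rho\geq\kappa\Lambda^{-N}$ almost everywhere, and $m\ll\mu$.

If $t<0$, let $\Sigma$ be the finite set of critical values of $f^N$. Suppose $Z\subset\J$ and $\mu(Z)=0$. The set $U\cap f^{-N}(Z\setminus\Sigma)$ is $\mu$-null, hence $m$-null. It contains no critical point of $f^N$ and is mapped onto $Z\setminus\Sigma$, so $m(Z\setminus\Sigma)=0$. Taking for $Z$ the countable set of atoms of $m$, we see that they all lie in $\Sigma$. A non-critical point is an atom of $m$ exactly when its image is, so the restriction of $m$ to its atoms satisfies the conformality relation. This restriction has finite support and $m$ is non-exceptional, so it vanishes. Thus $m(\Sigma)=0$ and $m\ll\mu$.
\end{proof}

As $\mu$ has no atoms, $x_0$ is not periodic. This lets us find a ball whose boundary is avoided by many pullbacks.

\begin{lem}\label{lem:nice}
There are balls $U=B_s$ and $V=B_r$, with $s<r\leq r_0$, and a set $A'\subset A_s$ of positive measure with the following property. If $y\in A'$, $n\geq1$ and $g_{y,n}(V)$ meets $U$, then $g_{y,n}(V)\subset U$ and $|Dg_{y,n}|<1/8$.
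\end{lem}

\begin{proof}
Choose $N$ with $\sum_{n>N}Ke^{-\lambda n}<1/8$. Then choose $r\leq r_0$ so that $V:=B_r$ is disjoint from $f(V),\ldots,f^N(V)$. Let $y\in A_{r/2}$. For $1\leq n\leq N$, the set $g_{y,n}(V)$ is disjoint from $V$. For $n>N$, we have $|Dg_{y,n}|<1/8$, and the radii $s$ for which $g_{y,n}(V)$ meets $\partial B_s$ form an interval of length at most $2rKe^{-\lambda n}$. These lengths add up to less than $r/4$, half the length of $(r/2,r)$. By Fubini's theorem, there is an $s\in(r/2,r)$ for which
$$
A':=\{y\in A_{r/2}:g_{y,n}(V)\cap\partial B_s=\emptyset\text{ for all }n\geq1\}
$$
has positive measure. Since $g_{y,n}(V)$ is connected, the lemma follows.
\end{proof}

\begin{prop}\label{prop:markov}
The measure $\mu$ is generated by an expanding induced Markov map for $(f,m)$ with integrable return time.
\end{prop}

\begin{proof}
Take $U,V,A'$ from Lemma~\ref{lem:nice}, and $X_n,\kappa$ from Lemma~\ref{lem:spread}. Put
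$$
T_0:=U,\qquad T_k:=U\setminus(X_1\cup\cdots\cup X_k).
$$

\emph{The tails.} For fixed $n$, the sets
$$
X_{n-k}\cap f^{-(n-k)}(T_k),\qquad 0\leq k\leq n,
$$
are pairwise disjoint. Indeed, if $l<k$ and $x\in X_{n-l}$, then $f^{n-k}(x)\in X_{k-l}$, which is disjoint from $T_k$. Add the $\mu$-measures of the sets with $k\leq k_0$, and let first $n$ and then $k_0$ tend to infinity. Lemma~\ref{lem:spread} gives
\begin{equation}\label{eqn:tails}
\sum_{k\geq0}m(T_k)\leq\kappa^{-1}.
\end{equation}

\emph{The map.} Let $y,y'\in A'$ and $n>n'\geq1$. If $g_{y,n}(U)$ meets $g_{y',n'}(U)$, then it is contained in it. To see this, apply $f^{n'}$: the set $g_{y,n-n'}(U)$ meets $U$, so lies in $U$. Then $g_{y',n'}\circ g_{y,n-n'}$ and $g_{y,n}$ are branches of $f^{-n}$ on $U$ whose images meet, so they are equal.

List without repetition, as $g_i$ with times $n_i$, the branches $g_{y,n}$ with $y\in A'$, $n\geq1$ and $g_{y,n}(U)\subset T_{n-1}$. Put $U_i:=g_i(U)$ and $V_i:=g_i(V)$. The $U_i$ are pairwise disjoint by construction. If $x\in U$ and $n\geq1$ is least with $x\in X_n$, then by Lemma~\ref{lem:nice} and the previous paragraph, the pullback $g_{y,n}(U)$ containing $x$ lies in $T_{n-1}$. So the $U_i$ cover $U\setminus\bigcap_kT_k$. As $U_i\subset T_k$ for $k<n_i$, inequality \eqref{eqn:tails} yields
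$$
m\Big(U\setminus\bigcup_iU_i\Big)=0\quad\text{and}\quad\sum_in_im(U_i)\leq\kappa^{-1}.
$$
By Lemma~\ref{lem:nice}, $V_i\subset U$ and $|Df^{n_i}|>2$ on $V_i$. If $g_i=g_{y,n_i}$, then $f^{n_i-j}(U_i)=g_{y,j}(U)$, and there $|Df^j|\geq K^{-1}e^{\lambda j}$. So we have an expanding induced Markov map $G$ with integrable return time.

\emph{The measure.} What remains is the usual folklore argument. Let $m_U$ be the normalised restriction of $m$ to $U$. The inverse branches of $G^k$ are the maps $\gamma=g_{i_1}\circ\cdots\circ g_{i_k}$, and their images partition $U$ up to a null set. Each $g_i$ contracts distances in $U$ by a factor at least $2$. By Proposition~\ref{prop:branches}, if $n=n_{i_1}+\cdots+n_{i_k}$, the oscillation of $S_n\psi\circ\gamma$ is at most $K':=K\sum_{l\geq0}2^{-\alpha l}$. So \eqref{eqn:ratio} gives, for $E\subset U$,
\begin{equation}\label{eqn:renyi}
e^{-K'}m_U(E)\,m_U(\gamma(U))\leq m_U(\gamma(E))\leq e^{K'}m_U(E)\,m_U(\gamma(U)).
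\end{equation}
Summing over $\gamma$, the density of $G^k_*m_U$ with respect to $m_U$ lies between $e^{-K'}$ and $e^{K'}$. A weak $L^2$ limit point of the Ces\`aro averages of these densities defines a $G$-invariant probability measure $\nu$ whose density has the same bounds.

If $E$ is $G$-invariant, \eqref{eqn:renyi} gives $m_U(E\cap Z)\geq e^{-K'}m_U(E)\,m_U(Z)$ for $Z=\gamma(U)$. The partitions by these sets refine one another and their diameters tend to zero, so the inequality extends to all $Z\subset U$. Taking $Z=U\setminus E$ shows that $m_U(E)\in\{0,1\}$. Hence $\nu$ is ergodic, and is the only absolutely continuous $G$-invariant probability measure.

The measure \eqref{eqn:tower} is $f$-invariant, has mass $\sum_in_i\nu(U_i)<\infty$, and is absolutely continuous with respect to $m$, hence with respect to $\mu$. Since $\mu$ is ergodic, it is a multiple of $\mu$.
\end{proof}

\begin{thebibliography}{99}

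\bibitem{Atk} G.~Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) \textbf{13} (1976), 486--488.

\bibitem{Bow} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Dob12} N.~Dobbs, \emph{Measures with positive Lyapunov exponent and conformal measures in rational dynamics}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2803--2824; arXiv:0804.3753.

\bibitem{Dob15} N.~Dobbs, \emph{Pesin theory and equilibrium measures on the interval}, Fund. Math. \textbf{231} (2015), 1--17; arXiv:1304.3305.

\bibitem{Kes} H.~Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. \textbf{49} (1975), 205--211.

\bibitem{Led81} F.~Ledrappier, \emph{Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 77--93.

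\bibitem{Led84} F.~Ledrappier, \emph{Quelques propri\'et\'es ergodiques des applications rationnelles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 37--40.

\bibitem{Man81} R.~Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 95--102.

\bibitem{Man88} R.~Ma\~n\'e, \emph{The Hausdorff dimension of invariant probabilities of rational maps}, Dynamical Systems (Valparaiso, 1986), Lecture Notes in Math. 1331, Springer, 1988, 86--117.

\bibitem{Mat} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Nev} J.~Neveu, \emph{Discrete-parameter martingales}, North-Holland, 1975.

\bibitem{Pin} V.~Pinheiro, \emph{Expanding measures}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 889--939; arXiv:0811.2545.

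\bibitem{PRL} F.~Przytycki and J.~Rivera-Letelier, \emph{Geometric pressure for multimodal maps of the interval}, Mem. Amer. Math. Soc. \textbf{259} (2019); arXiv:1405.2443.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, London Math. Soc. Lecture Note Ser. 371, Cambridge University Press, 2010.

\bibitem{You} L.-S.~Young, \emph{Dimension, entropy and Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 109--124.

\end{thebibliography}

\end{document}
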